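\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Sfrak}{\mathfrak{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\nneg}{neg}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wmaj}{wmaj}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Determinantal formulas on tori and hyperbolic manifolds]{Determinantal formulas for arrangements on tori and hyperbolic manifolds}
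\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Varchenko's determinant formula to all essential toric arrangements and to arrangements that fill a hyperbolic manifold. Varchenko's binomials persist, and closed geodesics contribute a second family of factors, which is finite on a torus. The toric formula gives a major index determinant for every Weyl group, and it implies the formula of Krattenthaler and Thibon. The hyperbolic formula evaluates the zeta function that counts closed geodesics on a surface by their intersections with a filling system of curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Acal$ be a locally finite set of hyperplanes in $\Rbb^n$. It cuts $\Rbb^n$ into relatively open \emph{faces}, and the faces of dimension $n$ are its \emph{chambers}. A \emph{halfspace} is one of the two open sides of a member of $\Acal$. Give each halfspace $h$ an indeterminate weight $q_h$. For chambers $C,D$, let $q(C,D)$ be the product of the weights of the halfspaces that contain $D$ but not $C$. The \emph{Varchenko matrix} is $V=(q(C,D))_{C,D}$.

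For a face $F$ that is not a chamber, let $q_F$ be the product of the weights of both sides of all hyperplanes through $F$. Let $\beta_F=|\chi_F'(1)|$ be Crapo's beta invariant, where $\chi_F$ is the characteristic polynomial of the matroid of these hyperplanes. Sums and products involving $\beta_F$ always omit the chambers.

\begin{theorem}[\cite{Var}; Theorem 8.11, \cite{AM}]\label{thm:var}
If $\Acal$ is finite and central, then
\[ \det V=\prod_F(1-q_F)^{\beta_F}. \]
\end{theorem}

For the braid arrangement with equal weights, this is Zagier's evaluation of $\det(q^{\inv(uv^{-1})})_{u,v\in\Sfrak_n}$ \cite{Zag}. Krattenthaler found a companion for the major index,
\begin{equation}\label{eq:thibon}
\det\left(q^{\maj(uv^{-1})}\right)_{u,v\in\Sfrak_n}=\prod_{k=2}^n(1-q^k)^{n!(k-1)/k},
\end{equation}
which was proved by Thibon \cite[Theorem 56]{K1}. In \cite{K2} he asked for analogues in other reflection groups and conjectured several for signed permutations. McConville, Robertson, and Smyth \cite{MRS} proved these conjectures by factoring elements of group rings. They also drew attention to the general question of which statistics have a product of binomials as their group determinant.

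We show that \eqref{eq:thibon} comes from a form of Theorem~\ref{thm:var} that holds on a torus. Suppose that $\Acal$ and its weights are invariant under a lattice $\Lambda$ of rank $n$, and that the chambers are bounded. Thus $\Acal/\Lambda$ is an arbitrary essential toric arrangement. Letting $C$ and $D$ run over representatives of the chambers modulo $\Lambda$, we obtain a finite matrix of power series
\[ V(z)=\Big(\sum_{\lambda\in\Lambda}q(C,D+\lambda)\,z^\lambda\Big)_{C,D}. \]
The monomial $q(\lambda)=q(C,C+\lambda)$ does not depend on $C$. Call a primitive vector $v\in\Lambda$ \emph{principal} if the hyperplanes parallel to $v$ have no common direction outside $\Rbb v$. These hyperplanes cut $\Rbb^n$ into \emph{tubes}, and we let $t_v$ be the number of tubes modulo $\Lambda$. There are finitely many principal vectors, and they come in opposite pairs.

\begin{theorem}\label{thm:toric}
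With $F$ running over the faces modulo $\Lambda$ and $v$ over the principal vectors,
\[ \det V(z)=\prod_F(1-q_F)^{\beta_F}\prod_v\big(1-q(v)z^v\big)^{-t_v}. \]
\end{theorem}

\begin{example}
The lines $x\in\Zbb$, $y\in\Zbb$, $x+y\in\Zbb$ divide $\Rbb^2/\Zbb^2$ into two triangles, three edges, and one vertex. There are six principal vectors, each with $t_v=1$. If every weight is $q$ and $z=1$, then Theorem~\ref{thm:toric} reads
\[ \det\begin{pmatrix}1+6q^2+12q^4+\cdots&3q+9q^3+\cdots\\ 3q+9q^3+\cdots&1+6q^2+12q^4+\cdots\end{pmatrix}=\frac{(1-q^2)^3(1-q^6)}{(1-q^2)^6}. \]
\end{example}

Now let $W$ be the Weyl group of an irreducible root system with simple roots $\alpha_1,\ldots,\alpha_n$, fundamental coweights $\omega_i$, coweight lattice $P^\vee$, and coroot lattice $Q^\vee$. Write the sum of the positive roots as $\sum b_i\alpha_i$. For $w\in W$, set $\Des(w)=\{i\mid w\alpha_i<0\}$ and
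\[ \wmaj(w)=\sum_{i\in\Des(w)}b_i-\ell(w),\qquad \cl(w)=\sum_{i\in\Des(w)}\omega_i\in P^\vee/Q^\vee. \]
The first statistic was studied by Stembridge and Waugh \cite{SW}, who factored its generating function. For a symmetric group, the second is the major index modulo the number of letters.

Let $\Theta(y)=\det(y_{a-b})_{a,b}$ be the group determinant of $P^\vee/Q^\vee$, and let $f$ be the order of this group. Let $m_i$ be the order of $\omega_i$ in it, and let $c_i$ be the $i$th diagonal entry of the inverse Cartan matrix. A proper subdiagram $K$ of the extended Dynkin diagram defines a finite reflection group $W_K$, with $N_K$ reflections and exponents $1,e_2,\ldots,e_k$. Put $\beta_K=(e_2-1)\cdots(e_k-1)$.

\begin{theorem}\label{thm:weyl}
The determinant of $\big(y_{\cl(uv^{-1})}\,q^{\wmaj(uv^{-1})}\big)_{u,v\in W}$ is
\[ \Theta(y)^{|W|/f}\prod_{i=1}^n(1-q^{m_ib_i})^{|W|(c_i-1)/(m_ic_i)}\prod_K(1-q^{2N_K})^{|W|\beta_K/|W_K|}, \]
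where $K$ runs over the proper connected subdiagrams that contain the affine node.
\end{theorem}

We prove this with general weights. In type $C_n$ the weighted statistic refines the major indices of signed permutations, and the formula specializes to \eqref{eq:thibon} and to identities conjectured in \cite{K2}. Thus the length determinant and the major index determinant have a common geometric source. We do not classify all statistics whose determinant is a product of binomials.

Our method also works in negative curvature. Let $\Gamma\backslash\Hbb^n$ be a closed hyperbolic manifold, and let $\Acal$ be a locally finite $\Gamma$-invariant arrangement in $\Hbb^n$ with bounded chambers and invariant weights. For a finite-dimensional complex representation $\phi$ of $\Gamma$, form the block matrix
\[ \phi(V)=\Big(\sum_{\gamma\in\Gamma}q(C,\gamma D)\,\phi(\gamma)\Big)_{C,D}, \]
indexed by representatives of the chambers modulo $\Gamma$. For $\gamma\ne1$, let $q(\gamma)$ be the product of the weights of the halfspaces that the axis of $\gamma$ enters in one period. The hyperplanes containing the axis cut $\Hbb^n$ into finitely many tubes, which $\gamma$ permutes. Let $\Pi_\gamma$ be the permutation matrix. It is just $(1)$ if the axis lies in no hyperplane.

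\begin{theorem}\label{thm:hyp}
With $F$ running over the faces modulo $\Gamma$ and $[\gamma]$ over the primitive conjugacy classes of $\Gamma$,
\[ \det\phi(V)=\prod_F(1-q_F)^{\beta_F\dim\phi}\prod_{[\gamma]}\det\big(I-q(\gamma)\,\Pi_\gamma\otimes\phi(\gamma)\big)^{-1}. \]
\end{theorem}

We also give a finite formula for $\phi(V)^{-1}$, so the product over closed geodesics is an explicit rational function of the weights.

Theorem~\ref{thm:var} has been extended to cones and apartments \cite{AM,Ran}, oriented matroids \cite{HW}, and complexes of oriented matroids \cite{HKK}. These are finite structures without closed geodesics. The closest work to ours is that of Kang and McCallum \cite{KM} and Kang and Yu \cite{KY}, who relate Poincar\'e series of affine Weyl groups, twisted by representations of the Hecke algebra, to zeta functions of tubes. We take the notion of a tube from them. For an affine reflection arrangement with invariant weights, Theorem~\ref{thm:toric} is an identity of their kind. Theorems~\ref{thm:toric} and~\ref{thm:hyp} require no reflection symmetry, and the chambers need not be simplices.

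As in Varchenko's proof, we use an inverse of $V$ to restrict the possible factors of the determinant. The new step is to find the exponents on a cylinder, where they are ranks of residues. We then pass from cylinders to a hyperbolic manifold by the unfolding used in Selberg's trace formula \cite{Sel}.

Section~\ref{sec:inverse} computes $V^{-1}$ and the contribution of the faces, and Section~\ref{sec:cyl} treats cylinders. We prove Theorem~\ref{thm:toric} in Section~\ref{sec:toric} and Theorem~\ref{thm:weyl} in Section~\ref{sec:weyl}. Section~\ref{sec:signed} specializes to signed permutations. Section~\ref{sec:hyp} contains the proof of Theorem~\ref{thm:hyp} and its application to surfaces.

\section{Varchenko matrices}\label{sec:inverse}

It will be useful to restrict arrangements to convex sets. Let $X$ be $\Rbb^n$ or $\Hbb^n$. We use the Klein model of $\Hbb^n$, in which hyperplanes and convex sets are Euclidean ones. A \emph{cocompact arrangement} $(\Omega,\Acal,\Gamma)$ consists of
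\begin{itemize}
\item a nonempty open convex set $\Omega\subseteq X$;
\item a set $\Acal$ of weighted hyperplanes meeting $\Omega$, locally finite in $X$, that cuts $\Omega$ into chambers bounded in $X$;
\item a discrete torsion-free group $\Gamma$ of isometries preserving $\Omega$, $\Acal$, and the weights, such that $\Gamma\backslash\overline\Omega$ is compact.
\end{itemize}
Faces are now subsets of $\Omega$, and $F\le G$ means $F\subseteq\overline G$. The group $\Gamma$ acts freely on faces, and it has finitely many orbits of faces and of hyperplanes. Different orbits may share a weight. The degree $d(C,D)$ of $q(C,D)$ is the distance in the adjacency graph of the chambers, which is locally finite.

We work over power series in the weights. Consider the $\Gamma$-invariant matrices indexed by chambers whose rows have finite support after truncation at any degree. They form a ring containing $V$. Since $V$ has constant term $I$, this ring also contains $V^{-1}$ and $\log V$. The formula for $\phi(V)$ defines a ring homomorphism $M\mapsto\phi(M)$, so
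\begin{equation}\label{eq:logdet}
\log\det\phi(V)=\sum_{C\bmod\Gamma}\ \sum_{\gamma\in\Gamma}(\log V)(C,\gamma C)\,\tr\phi(\gamma).
\end{equation}
In particular, the determinant does not depend on the chosen representatives. If $\Gamma$ is free abelian, we write $V(z)$ for the image of $V$ under $\gamma\mapsto z^\gamma$.

The next lemma is a form of Witt's identity; compare \cite{AM,Ran}.

\begin{lemma}\label{lem:witt}
For chambers $C$ and $D$, we have $\sum(-1)^{\codim F}=\delta_{C,D}$, where the sum is over the faces $F\le D$ such that every hyperplane through $F$ separates $C$ from $D$.
\end{lemma}

\begin{proof}
If $C=D$, only $F=D$ occurs. Suppose $C\ne D$. Shrink $\Omega$ to the interior of a polytope that still meets $C$ and every face of $D$, and let $Y$ be the union of the faces in the sum. Then $Y$ is cut out of $\Omega$ by one closed halfspace for each hyperplane separating $C$ from $D$, and one open halfspace for each of the other hyperplanes.

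Fix a point of $C$. It satisfies all the open conditions and none of the closed ones. Hence a ray from this point meets $Y$ in the empty set or in a half-open interval. Both have compactly supported Euler characteristic zero, so the same holds for $Y$. This Euler characteristic is $\sum(-1)^{\dim F}$.
\end{proof}

Let $\St(F)$ be the set of chambers $D\ge F$. They correspond to the chambers of the central arrangement of hyperplanes through $F$, and no other hyperplane separates two of them. So the submatrix $V_F$ of $V$ on $\St(F)$ is the Varchenko matrix of that central arrangement. Two members of $\St(F)$ are \emph{opposite} if every hyperplane through $F$ separates them. Let $T_F$ be obtained from $V_F$ by keeping the entries at opposite pairs and setting the others to zero. We extend $V_F^{-1}T_F$ by zero to a matrix indexed by all chambers.

The following is a matrix version of Steinberg's formula for growth series \cite{St}. An analogue for cube complexes appears in \cite{OS}.

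\begin{proposition}\label{prop:inverse}
Summing over all faces, including the chambers,
\[ V^{-1}=\sum_F(-1)^{\codim F}\,V_F^{-1}T_F. \]
In particular, each row of $V^{-1}$ has finitely many nonzero entries, and they are rational functions of the weights.
\end{proposition}

\begin{proof}
Fix $C$ and $F$. Let $C'\in\St(F)$ lie on the same side as $C$ of every hyperplane through $F$. Then
\begin{equation}\label{eq:gate}
q(C,D)=q(C,C')\,q(C',D)\qquad\text{for all } D\in\St(F).
\end{equation}
So row $C$ of $V$, restricted to $\St(F)$, is $q(C,C')$ times row $C'$ of $V_F$. It follows that row $C$ of $VV_F^{-1}T_F$ has a single nonzero entry. It lies in the column of the chamber $D$ opposite to $C'$, and it equals $q(C,D)$. A given $D$ arises in this way exactly when $F\le D$ and every hyperplane through $F$ separates $C$ from $D$. Now apply Lemma~\ref{lem:witt}.
\end{proof}

Put $\Tr M=\sum_{C\bmod\Gamma}M(C,C)$. Invariance gives $\Tr(MM')=\Tr(M'M)$. The next proposition evaluates the terms of \eqref{eq:logdet} with $\gamma=1$.

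\begin{proposition}\label{prop:local}
We have $\Tr\log V=\sum_{F\bmod\Gamma}\beta_F\log(1-q_F)$.
\end{proposition}

\begin{proof}
Let $\partial$ be the derivation that multiplies each monomial by its degree, and set $\kappa_F=(-1)^{\codim F}\tr(V_F^{-1}T_F\,\partial V_F)$. This vanishes if $F$ is a chamber. By Proposition~\ref{prop:inverse},
\[ \partial\Tr\log V=\Tr(V^{-1}\partial V)=\sum_{F\bmod\Gamma}\kappa_F. \]
Apply the same identity to a small ball around a point of $F$, with the trivial group. Together with Theorem~\ref{thm:var}, it gives
\[ \sum_{G\ge F}\kappa_G=\partial\log\det V_F=\sum_{G\ge F}\beta_G\,\partial\log(1-q_G). \]
By induction on codimension, $\kappa_F=\beta_F\,\partial\log(1-q_F)$. The two sides of the proposition therefore have the same image under $\partial$, and both have constant term zero.
\end{proof}

\section{Cylinders}\label{sec:cyl}

Let $\Bbbk$ be the field of complex rational functions of the weights. When $\Gamma$ is abelian, the denominators of the entries of $V(z)$ determine the shape of its determinant.

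\begin{lemma}\label{lem:unit}
Let $\Gamma\cong\Zbb^r$. Let $p_1,\ldots,p_s$ be binomials $p_i=1-a_iz^{v_i}$, where $v_i\in\Gamma$ is primitive and $a_i$ is a nonzero scalar multiple of a nonconstant monomial in the weights. Suppose that some product of powers of the $p_i$ multiplies every entry of $V(z)$ into a polynomial in the weights and the $z^\gamma$. Then there are integers $n_i\ge0$ such that
\[ \det V(z)=\prod_{F\bmod\Gamma}(1-q_F)^{\beta_F}\prod_{i=1}^sp_i^{-n_i}. \]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:inverse}, $\det V(z)^{-1}$ lies in the Laurent polynomial ring $\Bbbk[\Gamma]$. By hypothesis, it divides a product of powers of the $p_i$. Each $p_i$ is irreducible in $\Bbbk[\Gamma]$, since $v_i$ is part of a basis of $\Gamma$. Unique factorization gives $\det V(z)=cz^\mu\prod p_i^{-n_i}$ with $c\in\Bbbk$ and $\mu\in\Gamma$.

As power series in the weights, $\det V(z)$ and the $p_i$ have constant term $1$. Hence $\mu=0$ and $c$ is a power series with constant term $1$. No $\log p_i$ contains $z^0$, so \eqref{eq:logdet} gives $\log c=\Tr\log V$. Proposition~\ref{prop:local} completes the proof.
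\end{proof}

A \emph{cylinder} is a cocompact arrangement whose group $\Gamma=\langle\gamma\rangle$ is infinite cyclic. Only finitely many of its hyperplanes have a finite orbit. They cut $\Omega$ into \emph{tubes}, and we let $\Pi_\gamma$ be the matrix of the action of $\gamma$ on the tubes.

If a halfspace $h$ has an infinite orbit, let $e_C(j)$ be $1$ if $\gamma^jC\subseteq h$ and $0$ otherwise. Only finitely many hyperplanes separate $C$ from $\gamma C$, or from any other given chamber. So $e_C(j)$ takes constant values $e_+$ and $e_-$ for $j\gg0$ and $j\ll0$, and these do not depend on $C$. Let $q(\gamma)$ be the product of $q_h$ over the orbits with $e_+=1$ and $e_-=0$. For a translation or a hyperbolic isometry, these are the halfspaces entered by an axis, so this agrees with the notation of the introduction.

\begin{proposition}\label{prop:cyl}
For a cylinder, writing $z$ for $z^\gamma$,
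\[ \det V(z)=\frac{\prod_{F\bmod\Gamma}(1-q_F)^{\beta_F}}{\det(I-q(\gamma)z\,\Pi_\gamma)\,\det(I-q(\gamma^{-1})z^{-1}\Pi_\gamma^{-1})}. \]
Consequently,
\begin{equation}\label{eq:orbital}
\sum_{C\bmod\langle\gamma\rangle}(\log V)(C,\gamma C)=q(\gamma)\tr\Pi_\gamma.
\end{equation}
\end{proposition}

\begin{proof}
We first find $q(C,\gamma^kD)$ for representatives $C,D$ and large $k$. An infinite orbit of halfspaces contributes its weight to the power $\sum_j(1-e_C(j))\,e_D(j+k)$. With $m=\lfloor k/2\rfloor$, this exponent equals
\[ \sum_{j\ge-m}e_+\,(1-e_C(j))+\sum_{j<k-m}(1-e_-)\,e_D(j). \]
This is $k\,e_+(1-e_-)$, plus an integer depending only on $C$, plus an integer depending only on $D$.

The finite orbits contribute an entry of the Varchenko matrix $U$ of the tubes. This matrix commutes with $\Pi_\gamma$, and it is invertible because its constant term is $I$. Writing $[C]$ for the tube containing $C$, we obtain Laurent monomials $a_C,b_D$ such that
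\[ q(C,\gamma^kD)=a_C\,b_D\,q(\gamma)^k\,(U\Pi_\gamma^k)([C],[D])\qquad\text{for }k\gg0. \]
Since $d(C,\gamma^kC)$ is unbounded, $q(\gamma)\ne1$.

Let $E_\zeta$ be the projection onto the $\zeta$-eigenspace of $\Pi_\gamma$, and put $p_\zeta=1-\zeta q(\gamma)z$. Up to a Laurent polynomial, the terms of $V(z)$ with $k\ge0$ sum to
\[ \sum_\zeta R_\zeta/p_\zeta,\qquad\text{where}\quad R_\zeta(C,D)=a_C\,b_D\,(UE_\zeta)([C],[D]). \]
The terms with $k<0$ have the same description with $\gamma^{-1}$ and $z^{-1}$ in place of $\gamma$ and $z$. Their denominators are coprime to the $p_\zeta$, since $q(\gamma)q(\gamma^{-1})$ is not constant. Thus Lemma~\ref{lem:unit} applies. By symmetry, it remains to show that $\det V(z)$ has a pole at $p_\zeta$ of order equal to the rank of $E_\zeta$.

Over the localization of $\Bbbk[z^{\pm1}]$ at $p_\zeta$, both $p_\zeta V(z)$ and $V(z)^{-1}$ are integral. So each diagonal entry of the Smith form of $V(z)$ is $1$ or $p_\zeta^{-1}$, and the number of the latter is the rank of $R_\zeta$.

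The matrix $UE_\zeta$ has the same rank as $E_\zeta$. Multiplying it by $\Pi_\gamma$ on either side multiplies it by $\zeta$. Hence the rows indexed by one $\gamma$-orbit of tubes are nonzero multiples of each other, and likewise for the columns. The tubes $[C]$ meet every orbit, so $R_\zeta$ has the same rank as $UE_\zeta$. This proves the first formula. For \eqref{eq:orbital}, take logarithms and compare coefficients of $z$ in \eqref{eq:logdet}.
\end{proof}

\section{Toric Varchenko matrix}\label{sec:toric}

Let $(\Rbb^n,\Acal,\Lambda)$ be as in Theorem~\ref{thm:toric}. We may assume that distinct orbits of halfspaces have distinct weights. By local finiteness, each orbit has the form $\{\alpha_h>c+j\}_{j\in\Zbb}$ for a linear form $\alpha_h$ with $\alpha_h(\Lambda)=\Zbb$. Thus
\[ q(\lambda)=\prod_{h\bmod\Lambda}q_h^{\max(0,\,\alpha_h(\lambda))}. \]
The kernels of the $\alpha_h$ form a finite central arrangement $\Acal_0$, which is essential because the chambers of $\Acal$ are bounded. The principal vectors are the primitive generators of the rays of $\Acal_0$.

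\begin{lemma}\label{lem:denom}
Multiplication by $\prod_v(1-q(v)z^v)$, over the principal vectors $v$, turns every entry of $V(z)$ into a polynomial in the weights and the $z^\lambda$.
\end{lemma}

\begin{proof}
Fix $C$ and $D$. The exponent of $q_h$ in $q(C,D+\lambda)$ is $\max(0,\alpha_h(\lambda)+d_h)$ for some integer $d_h$. Partition $\Lambda$ according to whether $\alpha_h(\lambda)+d_h\ge0$ or $\alpha_h(\lambda)+d_h\le-1$, for each $h$. Each part is the set of lattice points of a rational polyhedron, on which all the exponents are affine functions of $\lambda$.

The recession cone of such a polyhedron is a closed face of $\Acal_0$. So it is pointed, and its extreme rays are spanned by principal vectors $v$. Hence the generating function $\sum z^\lambda$ of the part has denominator $\prod(1-z^v)$, over these $v$. Replacing $\lambda$ by $\lambda+v$ within the part multiplies $q(C,D+\lambda)z^\lambda$ by $q(v)z^v$. The lemma follows by a monomial substitution.
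\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By Lemmas~\ref{lem:unit} and~\ref{lem:denom}, the formula holds with some integers $n_v$ in place of the $t_v$. The coefficient of $z^v$ in $\log\det V(z)$ is then $n_vq(v)$.

Fix $v$, and set to zero the weights of both sides of every hyperplane parallel to $v$. This does not change $q(v)$. Choose $t_v$ tubes representing the orbits of $\Lambda$, and choose the representative chambers inside them. A tube has bounded cross-section, so its stabilizer in $\Lambda$ is $\Zbb v$. Therefore $V(z)$ becomes block diagonal, with one block for each chosen tube.

Each block is the matrix of the cylinder formed by the tube, the hyperplanes meeting it, and the group $\Zbb v$. No hyperplane of this cylinder has a finite orbit, so $\Pi_v=(1)$. By Proposition~\ref{prop:cyl}, each block contributes $q(v)$ to the coefficient of $z^v$. Hence $n_v=t_v$.
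\end{proof}

The tubes in direction $v$ are the chambers of a toric arrangement in $\Rbb^n/(\Lambda+\Rbb v)$. By the toric version of Zaslavsky's theorem \cite{ERS}, $t_v$ is the sum of $|\mu(Y)|$ over the one-dimensional layers $Y$ parallel to $v$, where $\mu$ is the M\"obius function of the poset of layers. The second product in Theorem~\ref{thm:toric} can therefore be read as a product over the oriented circles $Y$ in this poset, with exponents $-|\mu(Y)|$. As in Varchenko's theorem, the exponents depend only on the intersection poset.

\section{Major index matrix of a Weyl group}\label{sec:weyl}

Let $\Acal$ consist of the hyperplanes $\alpha=k$, for roots $\alpha$ and integers $k$. The affine Weyl group $W_a=Q^\vee\rtimes W$ acts simply transitively on its chambers, which are called alcoves. Let $A$ be the fundamental alcove, with walls numbered $0,1,\ldots,n$, where $0$ is the affine node.

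Fix a lattice $L$ with $Q^\vee\subseteq L\subseteq P^\vee$ that has a basis $\varpi_1,\ldots,\varpi_n$ of positive multiples of $\omega_1,\ldots,\omega_n$. One can always take $L=P^\vee$. Assume that the weights are invariant under $G=L\rtimes W$. For $w\in W$, define
\[ \lambda_w=\sum_{i\in\Des(w)}\varpi_i,\qquad \wt(w)=q(A,\ w^{-1}A+\lambda_w), \]
and let $\cl(w)$ be the class of $\lambda_w$ in $L/Q^\vee$.

In this section $\Theta$ and $f$ are the group determinant and the order of $L/Q^\vee$. We let $m_i$ be the order of $\varpi_i$ in this group, and $c_i$ the coefficient of $\alpha_i^\vee$ in the expansion of $\varpi_i$ in simple coroots. For $\emptyset\ne K\subsetneq\{0,\ldots,n\}$, let $q_K=q_F$, where $F$ is the face of $A$ lying on exactly the walls in $K$. The roots of $\chi_F$ are the exponents of $W_K$, so $\beta_F=\beta_K$. This is zero unless $K$ is connected.

\begin{theorem}\label{thm:weighted}
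The determinant of $\big(y_{\cl(uv^{-1})}\wt(uv^{-1})\big)_{u,v\in W}$ is
\[ \Theta(y)^{|W|/f}\prod_{i=1}^n\big(1-q(\varpi_i)^{m_i}\big)^{|W|(c_i-1)/(m_ic_i)}\prod_{K\ni0}(1-q_K)^{|W|\beta_K/|W_K|}. \]
\end{theorem}

We write $\Delta$ for the determinant of an element of the group ring of $W$ in the regular representation. It is unchanged by the linear map $w\mapsto w^{-1}$. For $x\in G$, put $q(x)=q(A,xA)$ and let $\bar x\in W$ be the linear part. The stabilizer $N$ of $A$ in $G$ is a complement to $W_a$. So it maps isomorphically onto $L/Q^\vee$, by $\nu\mapsto[\nu]$, say. It also maps injectively to $W$. Let $\nu_i\in N$ correspond to $\varpi_i$.

The box $B=\{\sum s_i\varpi_i\mid 0<s_i<1\}$ is bounded by hyperplanes of $\Acal$. Set
\[ \pi=\sum_{x\in W_a,\ xA\subseteq B}q(x)\,\bar x. \]
The following lemma lifts to the group ring the decomposition of the affine Weyl group that underlies \cite{SW}.

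\begin{lemma}\label{lem:box}
We have
\begin{align}
\sum_{w\in W}y_{\cl(w)}\wt(w)\,w^{-1}&=\pi\sum_{\nu\in N}y_{[\nu]}\,\bar\nu,\label{eq:box1}\\
\sum_{x\in W_a}q(x)\,\bar x&=\Big(\sum_{u\in W}q(u)\,u\Big)\,\pi\,\prod_{i=1}^n\big(1-q(\varpi_i)\bar\nu_i^{-1}\big)^{-1}.\label{eq:box2}
\end{align}
\end{lemma}

\begin{proof}
On $w^{-1}A$, the root $\alpha_i$ takes values in $(-1,0)$ if $i\in\Des(w)$ and in $(0,1)$ otherwise. So $w^{-1}A+\lambda_w$ is the only $L$-translate of $w^{-1}A$ inside $B$. The left side of \eqref{eq:box1} is therefore a sum over all elements of $G$ that send $A$ into $B$. Each of these is uniquely $x\nu$ with $x\in W_a$, $xA\subseteq B$, and $\nu\in N$. This gives \eqref{eq:box1}.

The translates of $B$ by the vectors $\mu=\sum k_i\varpi_i$, with integers $k_i\ge0$, tile the dominant cone. So each alcove is uniquely $u(xA+\mu)$ with $u\in W$, $x\in W_a$, and $xA\subseteq B$. Only hyperplanes through the origin separate $A$ from $uA$, and none of them separates $uA$ from $u(xA+\mu)$. Moreover, in passing from $A$ to $A+\mu$ and then to $xA+\mu$, each hyperplane is crossed in the direction of its positive root. Hence
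\[ q(A,u(xA+\mu))=q(u)\,q(x)\prod_iq(\varpi_i)^{k_i}. \]
The element of $W_a$ sending $A$ to this alcove is $u\tau_\mu x\prod\nu_i^{-k_i}$, where $\tau_\mu$ is translation by $\mu$. Its linear part is $u\bar x\prod\bar\nu_i^{-k_i}$. Summing gives \eqref{eq:box2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply Theorem~\ref{thm:toric} with $\Lambda=Q^\vee$ and $z=1$, using the representatives $uA$ for $u\in W$. The $(u,v)$ entry of $V(1)$ is the coefficient of $u^{-1}v$ on the left side of \eqref{eq:box2}. So $\det V(1)$ is the value of $\Delta$ on that element.

There are $|W|/|W_K|$ faces of type $K$ modulo $Q^\vee$. The principal vectors form the $W$-orbits of the vectors $v_i=m_i\varpi_i$. Let $W_i$ and $Q_i^\vee$ be the Weyl group and the coroot lattice of the roots vanishing on $v_i$. The orbit of $v_i$ has $|W|/|W_i|$ elements.

The group $Q_i^\vee\rtimes W_i$ is simply transitive on the tubes in direction $v_i$. Hence $Q_i^\vee+\Zbb v_i$ has $|W_i|$ orbits of tubes. This lattice has index $m_ic_i$ in $Q^\vee$, and $Q^\vee/\Zbb v_i$ acts freely on the tubes. Thus $t_{v_i}=|W_i|/(m_ic_i)$, and
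\[ \det V(1)=\prod_K(1-q_K)^{|W|\beta_K/|W_K|}\prod_{i=1}^n\big(1-q(\varpi_i)^{m_i}\big)^{-|W|/(m_ic_i)}. \]

By Theorem~\ref{thm:var}, the factors with $0\notin K$ multiply to $\Delta(\sum_u q(u)u)$. Since $\bar\nu_i$ has order $m_i$, we have $\Delta(1-q(\varpi_i)\bar\nu_i^{-1})=(1-q(\varpi_i)^{m_i})^{|W|/m_i}$. Now \eqref{eq:box2} shows that $\Delta(\pi)$ is the expression in the theorem without its first factor. Finally, the regular representation of $W$ restricts to $|W|/f$ copies of that of $N$. So the last factor of \eqref{eq:box1} has determinant $\Theta(y)^{|W|/f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Take $L=P^\vee$ and let every weight be $q$. Then $q(\omega_i)=q^{b_i}$ and $q_K=q^{2N_K}$. The alcove $w^{-1}A+\lambda_w$ is dominant. For a positive root $\alpha$, the number of hyperplanes $\alpha=k$ separating it from $A$ is therefore $\alpha(\lambda_w)$ if $w\alpha>0$, and $\alpha(\lambda_w)-1$ if $w\alpha<0$. Summing over $\alpha$ gives $\wt(w)=q^{\wmaj(w)}$.
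\end{proof}

If $P^\vee/Q^\vee$ is cyclic and $y_j=t^j$ for $0\le j<f$, then $\Theta=(1-t^f)^{f-1}$. Otherwise the group is $(\Zbb/2\Zbb)^2$, and $y=(1,t,t,t^2)$ gives $\Theta=(1-t^2)^4$. Negative exponents occur only at the end nodes of type $A_n$, and they are absorbed by the subdiagrams $K$ of type $A_n$. So for every Weyl group we obtain a product of binomials.

\begin{example}
In types $G_2$, $F_4$, and $E_8$ we have $f=1$, and we set $y=1$. Abbreviate $1-q^k$ to $\langle k\rangle$. The determinant of $(q^{\wmaj(uv^{-1})})$ is $\langle2\rangle^6\langle6\rangle^8\langle10\rangle^6$ for $G_2$, and
\[ \langle2\rangle^{576}\langle6\rangle^{192}\langle12\rangle^{96}\langle16\rangle^{576}\langle22\rangle^{576}\langle30\rangle^{960}\langle32\rangle^{144}\langle42\rangle^{960} \]
for $F_4$. For $E_8$ it is the $|W|$th power of
\begin{multline*}
\langle58\rangle^{\frac12}\langle92\rangle^{\frac34}\langle114\rangle^{\frac56}\langle136\rangle^{\frac78}\langle168\rangle^{\frac{11}{12}}\langle182\rangle^{\frac{13}{14}}\langle220\rangle^{\frac{19}{20}}\langle270\rangle^{\frac{29}{30}}\\
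\times\langle56\rangle^{\frac1{56}}\langle112\rangle^{\frac3{56}}\prod_{k=2}^9\langle k^2-k\rangle^{\frac1{k^2-k}}.
\end{multline*}
\end{example}

\section{Signed permutations}\label{sec:signed}

Let $B_n$ be the group of signed permutations $w=w_1\cdots w_n$, viewed as the Weyl group of type $C_n$ with simple roots $e_1-e_2,\ldots,e_{n-1}-e_n,2e_n$. Then $i<n$ is a descent if $w_i>w_{i+1}$ in the order $1<\cdots<n<\bar n<\cdots<\bar1$, and $n$ is a descent if $w_n$ is negative. Let $\maj_B(w)$ be the sum of the descents and $\nneg(w)$ the number of negative letters. By \cite[Lemma 7.1]{MRS}, the difference $\maj_A=\maj_B-\nneg$ is the major index for the usual order of the integers. We add the statistic
\[ \sigma(w)=\sum_{i\in\Des(w)}i(2n-i-1)-\ell(w)+\nneg(w). \]

\begin{corollary}\label{cor:signed}
The determinant of $\big(p^{\maj_A(uv^{-1})}q^{\nneg(uv^{-1})}r^{\sigma(uv^{-1})}\big)_{u,v\in B_n}$ is
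\[ \prod_{k=1}^n\big(1-q^{2k}r^{2k(k-1)}\big)^{2^{n-1}n!/k}\prod_{k=2}^n\big(1-p^kr^{k(2n-k-1)}\big)^{2^nn!(k-1)/k}. \]
\end{corollary}

\begin{proof}
Take $L=Q^\vee=\Zbb^n$ and $\varpi_i=e_1+\cdots+e_i$, so that $f=m_i=1$ and $c_i=i$. Give both sides of a hyperplane the weight $a$ if it has the form $x_i\in\Zbb$, the weight $q$ if it has the form $x_i\in\frac12+\Zbb$, and the weight $r$ if it has the form $x_i\pm x_j\in\Zbb$. Put $p=aq$. Then $q(\varpi_i)=p^ir^{i(2n-i-1)}$.

We have $A=\{\frac12>x_1>\cdots>x_n>0\}$. The $i$th coordinate is negative on $w^{-1}A$ exactly when $w_i$ is negative, and the coordinates of $\lambda_w$ sum to $\maj_B(w)$. Counting hyperplanes as in the proof of Theorem~\ref{thm:weyl} gives
\[ \wt(w)=q^{\maj_B(w)}a^{\maj_B(w)-\nneg(w)}r^{\sigma(w)}=p^{\maj_A(w)}q^{\nneg(w)}r^{\sigma(w)}. \]
The proper connected subdiagrams containing $0$ are $K=\{0,\ldots,k-1\}$ for $1\le k\le n$. The corresponding face lies in $x_1=\cdots=x_k=\frac12$, so $q_K=q^{2k}r^{2k(k-1)}$. The group $W_K$ has order $2^kk!$ and exponents $1,3,\ldots,2k-1$, so $\beta_K/|W_K|=1/(2k)$. Now apply Theorem~\ref{thm:weighted}.
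\end{proof}

Setting $r=1$, and then also $p=q$, gives the first two identities of \cite[Corollary 7.3]{MRS}. Setting $r=1$ and $q=0$ leaves $2^n$ diagonal copies of the major index matrix of $\Sfrak_n$, which gives \eqref{eq:thibon}.

\section{Hyperbolic Varchenko matrix}\label{sec:hyp}

We prove Theorem~\ref{thm:hyp} for any cocompact arrangement $(\Omega,\Acal,\Gamma)$ in $\Hbb^n$, with tubes taken inside $\Omega$. Every $\gamma\ne1$ has an axis. Its centralizer is generated by a primitive element $\gamma_0$, with $\gamma=\gamma_0^k$ for some $k\ge1$. A hyperplane preserved by a power of $\gamma$ contains the axis, and only finitely many hyperplanes contain the axis. So these are exactly the hyperplanes with finite $\langle\gamma\rangle$-orbit. We have $q(\gamma)=q(\gamma_0)^k$ and $\Pi_\gamma=\Pi_{\gamma_0}^k$.

The chambers have uniformly bounded diameter. Hence the degree of $q(\gamma)$, which is $\lim d(C,\gamma^jC)/j$, is at least a fixed positive multiple of the translation length of $\gamma$. The product over $[\gamma]$ therefore converges as a formal power series.

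\begin{lemma}\label{lem:orbital}
Equation \eqref{eq:orbital} holds for every $\gamma\ne1$ in $\Gamma$.
\end{lemma}

\begin{proof}
Fix a degree $m$. A term of degree at most $m$ in $(\log V)(C,\gamma C)$ comes from a sequence of chambers $C=C_0,C_1,\ldots,C_s=\gamma C$ with $\sum d(C_{i-1},C_i)\le m$. Then $d(C_i,\gamma C_i)\le m$ for every $i$. So $\gamma$ moves the points of $C_i$ by a distance bounded in terms of $m$. In hyperbolic space, this confines all such $C_i$ to a bounded neighborhood of the axis.

Let $\Omega_r$ be the convex set of points of $\Omega$ at distance less than $r$ from the axis. With the hyperplanes meeting it and the group $\langle\gamma\rangle$, it is a cylinder. Its Varchenko matrix is the submatrix of $V$ on the chambers meeting $\Omega_r$. By the first paragraph, for large $r$ the left sides of \eqref{eq:orbital} for $\Omega$ and $\Omega_r$ agree up to degree $m$. For large $r$, the set $\Omega_r$ also meets every tube, so the right sides agree. Proposition~\ref{prop:cyl} now gives \eqref{eq:orbital} up to degree $m$, and $m$ was arbitrary.
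\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
The right side of \eqref{eq:logdet} is a sum over the orbits of pairs $(C,\gamma)$, where $\Gamma$ acts on the second entry by conjugation. Grouping the pairs by the conjugacy class of $\gamma$, with centralizer $Z(\gamma)$, turns it into
\[ \sum_{\text{classes }[\gamma]}\tr\phi(\gamma)\sum_{C\bmod Z(\gamma)}(\log V)(C,\gamma C). \]
The identity class is evaluated by Proposition~\ref{prop:local}. For $\gamma=\gamma_0^k$, the subgroup $\langle\gamma\rangle$ has index $k$ in $Z(\gamma)$. By Lemma~\ref{lem:orbital}, the class of $\gamma$ contributes
\[ \frac1k\,q(\gamma_0)^k\,\tr\big((\Pi_{\gamma_0}\otimes\phi(\gamma_0))^k\big). \]
The sum of these terms over $k\ge1$ is $-\log\det(I-q(\gamma_0)\,\Pi_{\gamma_0}\otimes\phi(\gamma_0))$.
\end{proof}

For the rest of this section, $\phi$ is trivial and every weight is $q$. We use matrices indexed by the chambers modulo $\Gamma$. Let $\mathsf D$ be the diagonal matrix that records the number of facets of each chamber. Let $\mathsf A$ be the matrix whose $(i,j)$ entry counts the facets of $i$ across which lies a copy of $j$.

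\begin{example}
Suppose that the hyperplanes are disjoint in $\Omega$. Then the adjacency graph of the chambers is a tree. Let its quotient by $\Gamma$ have $v$ vertices and $e$ edges. Each facet contributes $(q^2I-qJ)/(1-q^2)$ to Proposition~\ref{prop:inverse}, where $J$ exchanges its two chambers. Theorem~\ref{thm:hyp} becomes
\[ \prod_{[\gamma]}(1-q^{|\gamma|})=(1-q^2)^{e-v}\det\big(I-q\mathsf A+q^2(\mathsf D-I)\big), \]
where $|\gamma|$ is the translation length on the tree. This is the formula of Ihara and Bass \cite{Ih,Ba} for the quotient graph.
\end{example}

Allowing the hyperplanes to cross gives the corresponding formula for closed surfaces. Let $\Sigma$ be a closed orientable hyperbolic surface. Let $c$ be a finite union of closed geodesics that has only double points and cuts $\Sigma$ into discs. Let $\mathsf B$ be the matrix whose $(i,j)$ entry counts the corners of the disc $i$ at which the opposite disc is $j$. Write $\iota(\gamma,c)$ for the number of transverse crossings of $c$ in one period of $\gamma$.

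\begin{corollary}\label{cor:surface}
We have
\[ \prod_\gamma\big(1-q^{\iota(\gamma,c)}\big)=(1-q^2)^{-2\chi(\Sigma)}\det\big((1-q^2)^2I-q(1+q^2)\mathsf A+q^2(\mathsf B+\mathsf D)\big), \]
where $\gamma$ runs over the oriented primitive closed geodesics of $\Sigma$, and those contained in $c$ are taken twice.
\end{corollary}

\begin{proof}
Let $\Acal$ consist of the lifts of the geodesics in $c$. If $c$ has $v$ double points, then there are $2v$ edges and $v+\chi(\Sigma)$ discs. Edges have $\beta_F=1$ and double points have $\beta_F=0$. If $\gamma$ is contained in $c$, it has two tubes, and it fixes both because $\Sigma$ is orientable. Otherwise it has one tube. By Theorem~\ref{thm:hyp}, the left side equals $(1-q^2)^{2v}\det\phi(V)^{-1}$.

In Proposition~\ref{prop:inverse}, a double point contributes the tensor product of two copies of $(q^2I-qJ)/(1-q^2)$. Each disc has as many corners as sides, and each edge has two ends. Hence
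\[ \phi(V)^{-1}=I+\frac{q^2\mathsf D-q\mathsf A}{1-q^2}+\frac{q^4\mathsf D-2q^3\mathsf A+q^2\mathsf B}{(1-q^2)^2}. \]
Multiplying this matrix by $(1-q^2)^2$ gives the matrix in the statement. Its size is $v+\chi(\Sigma)$, which accounts for the power of $1-q^2$.
\end{proof}

\end{document}
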